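\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sm}{\Sigma}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\Proof}{\noindent{\bf Proof. }}
\newcommand{\eop}{\hfill$\Box$\medskip}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\begin{document}
\title{Hyper-K\"ahler metrics with Killing spinors\\ from Laurent series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the Dunajski--Mason correspondence between
anti-self-dual vacuum metrics with a Killing spinor of valence $(0,k)$ and
classes in $H^1(\OO(k),\OO(2-k))$. All $k\geq1$ are treated together. The
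class is obtained from the metric by the Poincar\'e lemma, and the metric
from the class by splitting one Laurent series. No twistor space is
constructed, and neither the nonlinear graviton theorem nor deformation
theory is used. The non-degeneracy conditions implicit in the correspondence
are made explicit and shown to be necessary. For $k\geq3$ we obtain the
$k-3$ constraints defining the space-time in $\C^{k+1}$, and the self-dual
two-forms with all their coefficients.
\end{abstract}

\section{Introduction}

A symmetry often turns a nonlinear field equation into a linear one. In
four-dimensional hyper-K\"ahler geometry the basic instance is the
Gibbons--Hawking ansatz \cite{GH78}, in which a tri-holomorphic Killing
vector leaves only the Laplace equation to be solved. Its twistor description
is due to Tod and Ward \cite{TW79}. Dunajski and Mason
\cite[Theorem 4.4]{DM03} extended this description to hidden symmetries,
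that is, to solutions of
\begin{equation}\label{killing}
\nabla_{A(A'}L_{B_1'\ldots B_k')}=0 .
\end{equation}
Their theorem says that anti-self-dual (ASD) vacuum metrics with such a
Killing spinor correspond to classes $[f]\in H^1(\OO(k),\OO(2-k))$. For
$k\geq3$ it also presents the space-time as the zero set of $k-3$ contour
integrals in $\C^{k+1}$, and gives a formula for the self-dual (SD)
two-forms. The purpose of this paper is to prove that theorem by elementary
means.

Our guide is a fact from mechanics. Let $\Sm$ be a symplectic form on a
surface and $Q$ a Hamiltonian with $\d Q\neq0$. A quadrature gives a local
time function $\zeta$ with $\Sm=\d Q\wedge\d\zeta$, and two time functions
differ by a function of $Q$. A hyper-K\"ahler metric with a Killing spinor
is such a pair $(\Sm,Q)$, depending polynomially on a parameter
$\la\in\CP^1$. There is a time function over each hemisphere, and their
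difference on the equator is $f$.

Much of this picture is known. The case $k=3$ goes back to Ward \cite{W78}.
For even $k$ the metrics are those of the generalised Legendre transform of
Lindstr\"om and Ro\v{c}ek \cite{LR88}. The calculation closest to ours is
that of Ivanov and Ro\v{c}ek \cite{IR96}, who follow \cite{HKLR87} in
comparing the Laurent expansions of two Darboux coordinates on twistor space;
see also \cite{APSV,I16}. We take this idea from them. They derive a K\"ahler
potential, under an assumption on the singularities of the coordinates, and
do not establish a bijection. Bielawski \cite{B00} explains the construction
through principal bundles for twistor groups, and uses Kodaira's theorem on
deformations of curves. The proof in \cite{DM03} starts from Penrose's
nonlinear graviton theorem \cite{Pe76}, which also rests on Kodaira's
theorem. It exhibits twistor space as an affine line bundle over $\OO(k)$,
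locates the sections, and extracts the two-forms by Gindikin's method
\cite{G82} from a spinor-valued splitting formula.

We keep Gindikin's two-form and work on space-time throughout. The proof has
three steps:
\begin{itemize}
\item[{\bf(1)}] find the two time functions by the Poincar\'e lemma;
\item[{\bf(2)}] read off from the Laurent series of $f$ a model space-time
$\cM_f$, given by $k-1$ equations in $\C^{k+3}$;
\item[{\bf(3)}] show that the time functions identify the given space-time
with $\cM_f$.
\end{itemize}
The implicit function theorem does the work of deformation theory, and
Liouville's theorem does the work of the normal bundle.

The statement in \cite{DM03} needs some care in two respects. First, like the
nonlinear graviton theorem it is local, and it tacitly excludes degenerate
data such as $f=0$ for $k\geq3$. We spell out these conventions in
\S\ref{setup}, and show in the remarks after Theorem \ref{main} that they
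cannot be dropped. Second, its displayed formula for the two-forms lacks a
term. The need for a correction was pointed out by Dunajski, Gundry and Tod
\cite{DGT}. We derive the complete formula.

The three steps are carried out in \S\ref{steps}. In \S\ref{corr} we deduce
the theorem and give an example. The standard translation from metrics to
two-forms is recalled, with a proof, in the appendix.

\section{Killing spinors and cohomology classes}\label{setup}

All objects are holomorphic, and $k\geq1$ is fixed. (For $k=0$ the solutions
of (\ref{killing}) are constants.) We put $\pi_{A'}=(\la,1)$, so that
$\pi\cdot\d\pi=\d\la$. Except in contour integrals, $\d$ is the exterior
derivative at fixed $\la$.

\subsection{Space-time data}

An ASD vacuum metric on a four-manifold $\cM$, together with a parallel
primed spin frame, is equivalent \cite{Pl75,G82} to a family of two-forms
$\Sm=\Sm^{A'B'}\pi_{A'}\pi_{B'}=\Sm_0+\la\Sm_1+\la^2\Sm_2$ with
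\begin{equation}\label{asd}
\d\Sm=0,\qquad \Sm\wedge\Sm=0,\qquad \Sm_0\wedge\Sm_2\neq0 .
\end{equation}
The $\Sm^{A'B'}$ are a basis of SD two-forms. Let $t^{A_1'\ldots A_k'}$ be
the components of $L$ in the parallel frame, and set
\[
Q(\la)=t^{A_1'\ldots A_k'}\pi_{A_1'}\cdots\pi_{A_k'}
=t_0+t_1\la+\dots+t_k\la^k .
\]
Then (\ref{killing}) becomes
\begin{equation}\label{ks}
\d Q\wedge\Sm=0 .
\end{equation}
We refer to $Q$ itself as the Killing spinor. Its coefficients define a map
$t:\cM\to\C^{k+1}$.

\begin{defi}
A Killing spinor is \emph{regular} at $x_0\in\cM$ if at that point
$\d t_k\neq0$ and $\d Q(\la)\neq0$ for all $\la\in\C$. A \emph{regular germ}
is a germ $(\cM,x_0,\Sm,Q)$ of a solution of (\ref{asd}) and (\ref{ks}) with
$Q$ regular at $x_0$. Isomorphisms are biholomorphisms of germs preserving
$\Sm$ and $Q$.
\end{defi}

\subsection{Cohomological data}

The total space of $\OO(k)$ has charts $(Q,\la)$ and $(\la^{-k}Q,\la^{-1})$.
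Its sections are the polynomials $Q(\la)$, and so are parametrised by
$t\in\C^{k+1}$. Fix a section $\sigma$, and let $H^1_\sigma$ be the direct
limit of the groups $H^1(U,\OO(2-k))$ over neighbourhoods $U$ of $\sigma$ in
$\OO(k)$.

Let $\Delta_0=\{|\la|\leq1\}$ and $\Delta_\infty=\{|\la|\geq1\}\cup\{\infty\}$,
and let $\Gamma$ be the unit circle. The sets $\sigma(\Delta_0)$ and
$\sigma(\Delta_\infty)$ have arbitrarily small neighbourhoods that are
bidiscs. By the Mayer--Vietoris sequence, $H^1_\sigma$ is therefore the space
of functions $f(Q,\la)$ holomorphic near $\sigma(\Gamma)$, modulo the
coboundaries
\begin{equation}\label{cob}
F_0-F_\infty,\qquad F_0=F_0(Q,\la),\quad
F_\infty=\la^{2-k}\tilde F(\la^{-k}Q,\la^{-1}).
\end{equation}
Here $F_0$ is holomorphic near $\sigma(\Delta_0)$ and $\tilde F$ near
$\sigma(\Delta_\infty)$. This description is all that we shall use of
cohomology.

A \emph{splitting} of $f$ over a section $t$ near $\sigma$ is an identity
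\begin{equation}\label{split}
f(Q(\la),\la)=\zeta_0(\la)-\zeta_\infty(\la)\quad\text{on }\Gamma,
\end{equation}
with $\zeta_0$ holomorphic near $\Delta_0$ and $\la^{k-2}\zeta_\infty$
holomorphic near $\Delta_\infty$. A splitting exists precisely when $[f]$
restricts to zero on that section.

Write $f_Q=\p f/\p Q$. For $t$ near $\sigma$ put
\begin{equation}\label{psi}
\psi_{A_1'\ldots A_{2k-4}'}(t)=\frac1{2\pi i}\oint_\Gamma
\pi_{A_1'}\cdots\pi_{A_{2k-4}'}\,f_Q(Q(\la),\la)\,\d\la .
\end{equation}
The components of this field are
$\psi_m=\frac1{2\pi i}\oint_\Gamma\la^mf_Q\,\d\la$ for $0\leq m\leq2k-4$.
They depend only on $[f]$, because $\la^m\p_QF_0$ is holomorphic on
$\Delta_0$ and $\la^m\p_QF_\infty=O(\la^{-2})$ on $\Delta_\infty$. We arrange
them in the Hankel matrix
\[
H=(\psi_{i+j})_{0\leq i,j\leq k-2}.
\]
For $k=1$ this matrix is empty and $\det H=1$.

\begin{defi}
A pair $(\sigma,[f])$ with $[f]\in H^1_\sigma$ is \emph{admissible} if $f$
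splits over $\sigma$ and $\det H(\sigma)\neq0$.
\end{defi}

\section{Time functions and the model space-time}\label{steps}

\subsection{From the metric to the class}

By \emph{time functions} for a germ $(\cM,x_0,\Sm,Q)$ we mean a pair
$\zeta_0(x,\la)$, $\zeta_\infty(x,\la)$ such that $\zeta_0$ is holomorphic
near $\{x_0\}\times\Delta_0$, $\la^{k-2}\zeta_\infty$ is holomorphic near
$\{x_0\}\times\Delta_\infty$, and on the respective domains
\[
\Sm=\d Q\wedge\d\zeta_0,\qquad \Sm=\d Q\wedge\d\zeta_\infty .
\]
The section attached to the germ is $\sigma(\la)=Q(x_0,\la)$.

\begin{lemma}\label{time}
A regular germ has time functions, and $\zeta_0-\zeta_\infty=f(Q,\la)$ for
some $f$ holomorphic near $\sigma(\Gamma)$. As the time functions vary, $f$
runs through exactly one class in $H^1_\sigma$.
\end{lemma}

\Proof Take coordinates $x$ centred at $x_0$. The four partial derivatives of
$Q$ at $x_0$ are polynomials in $\la$ with no common zero. By Euclid's
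algorithm they form the first row of a matrix in $GL(4,\C[\la])$. The other
three rows define functions $y^1,y^2,y^3$ that are linear in $x$. The map
\[
(x,\la)\longmapsto(Q-\sigma(\la),\,y,\,\la)
\]
is injective on the compact set $\{x_0\}\times\Delta_0$ and is a local
biholomorphism at each of its points. It therefore identifies a neighbourhood
of this set with the product of a ball and a disc.

In these coordinates (\ref{ks}) says that $\Sm=\d Q\wedge\theta_i\,\d y^i$.
The equation $\d\Sm=0$ says that $\theta_i\,\d y^i$ is closed for fixed
$(Q,\la)$. Hence we may take
\[
\zeta_0=\int_0^1\theta_i(Q,sy,\la)\,y^i\,\d s .
\]
The same argument applies to $\la^{-k}Q$ and $\la^{-2}\Sm$, which are
polynomials in $\la^{-1}$, and produces $\la^{k-2}\zeta_\infty$.

A function $\phi$ with $\d Q\wedge\d\phi=0$ is independent of $y$, and so is
a function of $(Q,\la)$. This applies to $\zeta_0-\zeta_\infty$ near
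$\{x_0\}\times\Gamma$. It also shows that the other pairs of time functions
are exactly the pairs $(\zeta_0+F_0,\zeta_\infty+F_\infty)$, with $F_0$ and
$F_\infty$ as in (\ref{cob}). \eop

\subsection{From the class to the metric}

Now let $f$ be any function holomorphic near $\sigma(\Gamma)$. Introduce two
further variables $u,v$, and for $t$ near $\sigma$ expand
\[
f(Q(\la),\la)-u+v\la^{2-k}=\sum_{j\in\mathbb Z}h_j(t,u,v)\,\la^j
\]
on $\Gamma$. Define
\begin{equation}\label{model}
\cM_f=\{(t,u,v):\ h_j=0\ \text{ for }\ 2-k\leq j\leq0\}\subset\C^{k+3},
\end{equation}
and
\begin{equation}\label{zetas}
\zeta_0=u+\sum_{j\geq1}h_j\la^j,\qquad
\zeta_\infty=v\la^{2-k}-\sum_{j\leq1-k}h_j\la^j .
\end{equation}
At each point of $\cM_f$ this is a splitting of $f$. Conversely, given a
splitting over $t$, put
\begin{equation}\label{uv}
u=\zeta_0(0),\qquad v=\lim_{\la\to\infty}\la^{k-2}\zeta_\infty(\la).
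\end{equation}
Then $\sum h_j\la^j=(\zeta_0-u)-(\zeta_\infty-v\la^{2-k})$. The first bracket
contains only powers $j\geq1$, and the second only powers $j\leq1-k$. So
$(t,u,v)\in\cM_f$, and the splitting is (\ref{zetas}). Thus \emph{the points
of $\cM_f$ over $t$ are the splittings of $f$ over $t$}.

\begin{lemma}\label{build}
Let $(\sigma,[f])$ be admissible. Near any of its points over $\sigma$, the
set $\cM_f$ is a four-manifold with coordinates $(t_0,u,t_k,v)$. With
$\Sm=\d Q\wedge\d\zeta_0$ it is a regular germ, and (\ref{zetas}) are time
functions for it.
\end{lemma}

\Proof For $0\leq i,j\leq k-2$ we have $\p h_{-i}/\p t_{j+1}=\psi_{i+j}$. So
the implicit function theorem solves the $k-1$ equations (\ref{model}) for
$t_1,\dots,t_{k-1}$.

On $\cM_f$, equation (\ref{split}) gives
$\d Q\wedge\d\zeta_0=\d Q\wedge\d\zeta_\infty$. The left side is holomorphic
on $\Delta_0$. The right side is holomorphic for $|\la|\geq1$ and is
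$O(\la^2)$ at infinity. By Liouville's theorem $\Sm$ is quadratic in $\la$,
and its extreme coefficients are
\begin{equation}\label{ends}
\Sm_0=\d t_0\wedge\d u,\qquad \Sm_2=\d t_k\wedge\d v .
\end{equation}
Hence $\Sm_0\wedge\Sm_2\neq0$. The rest of (\ref{asd}), and (\ref{ks}), are
immediate from $\Sm=\d Q\wedge\d\zeta_0$. Finally, $\Sm\wedge\Sm=0$ gives
$\Sm\wedge\Sm_2=\Sm_0\wedge\Sm_2\neq0$. So neither $\Sm(\la)$ nor $\Sm_2$
vanishes, and therefore neither do their factors $\d Q(\la)$ and $\d t_k$.
\eop

\subsection{Identification with the model}

\begin{lemma}\label{identify}
Let a regular germ have time functions with $\zeta_0-\zeta_\infty=f(Q,\la)$,
and define $u,v$ on $\cM$ by (\ref{uv}). Then $(\sigma,[f])$ is admissible,
and $(t,u,v)$ is an isomorphism onto a germ of $\cM_f$.
\end{lemma}

\Proof At each point $x$ the time functions split $f$ over $t(x)$. So $f$
splits over $\sigma$, and $(t,u,v)$ maps $\cM$ into $\cM_f$ and pulls
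(\ref{zetas}) back to the given time functions. Also (\ref{ends}) holds on
$\cM$, so $(t_0,u,t_k,v)$ are coordinates on $\cM$. It suffices to prove that
$\det H(\sigma)\neq0$. For then, by Lemma \ref{build}, the same four
functions are coordinates on $\cM_f$, and our map is the identity in these
coordinates.

Suppose that $H(\sigma)c=0$, and put $a(\la)=\sum_{j=0}^{k-2}c_j\la^{j+1}$.
The equation $H(\sigma)c=0$ says that $a\,f_Q(\sigma(\la),\la)$ contains no
powers $\la^j$ with $2-k\leq j\leq0$. Therefore
\[
a\,f_Q=b_0-b_\infty,
\]
where $b_0=O(\la)$ is holomorphic on $\Delta_0$ and $b_\infty=O(\la^{1-k})$
is holomorphic on $\Delta_\infty$. Since
$\d\zeta_0-\d\zeta_\infty=f_Q\,\d Q$, the two expressions
\[
\eta(\la)=a\,\d\zeta_0-b_0\,\d Q=a\,\d\zeta_\infty-b_\infty\,\d Q
\]
agree on $\Gamma$ as covectors at $x_0$, and so define an entire function of
$\la$. The first vanishes at $\la=0$, and the second is $O(\la)$ at infinity.
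Hence $\eta=\la\eta_1$ for a constant covector $\eta_1$.

Now $\eta\wedge\Sm=0$, because $\Sm=\d Q\wedge\d\zeta_0$. So
$\eta_1\wedge\Sm_0=\eta_1\wedge\Sm_2=0$. By (\ref{ends}), $\eta_1$ lies both
in the span of $\d t_0,\d u$ and in the span of $\d t_k,\d v$, and is
therefore zero. Then $a\,\Sm=\d Q\wedge\eta=0$, so $a=0$ and $c=0$. \eop

\section{The correspondence}\label{corr}

\begin{theo}[Dunajski \& Mason]\label{main}
Let $k\geq1$. Isomorphism classes of germs of ASD vacuum space-times with a
regular Killing spinor of valence $(0,k)$ are in one-to-one correspondence
with admissible pairs $(\sigma,[f])$, where $[f]$ is a class in
$H^1(\OO(k),\OO(2-k))$ defined near the section $\sigma$.

For $k\geq3$ the map $t$ embeds the germ $\cM$ in $\C^{k+1}$ as the
submanifold given near $\sigma$ by the $k-3$ constraints
\begin{equation}\label{constraints}
\oint_\Gamma\pi_{A_1'}\cdots\pi_{A_{k-4}'}\,f(Q,\la)\,\d\la=0 .
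\end{equation}
A basis of SD two-forms is the restriction to $\cM$ of
\begin{equation}\label{forms}
\begin{split}
\Sm^{A'B'}=\psi_{D_1'\ldots D_{2k-4}'}\Big(&
\d t^{A'B'C'D_1'\ldots D_{k-3}'}\wedge
\d t_{C'}{}^{D_{k-2}'\ldots D_{2k-4}'}\\
&+\tfrac12\,\d t^{A'C'D_1'\ldots D_{k-2}'}\wedge
\d t^{B'}{}_{C'}{}^{D_{k-1}'\ldots D_{2k-4}'}\Big),
\end{split}
\end{equation}
where $\psi$ is the field (\ref{psi}).
\end{theo}

\Proof Lemma \ref{time} assigns a pair $(\sigma,[f])$ to each regular germ,
and the pair is admissible by Lemma \ref{identify}. Every admissible pair
occurs, by Lemma \ref{build}.

Suppose that two germs give the same pair. By Lemma \ref{time} we may choose
their time functions to have the same difference $f$. At the base points we
then have two splittings of $f$ over $\sigma$. By Liouville's theorem they
differ by $(p,p)$, where $p(\la)$ is a polynomial of degree at most $2-k$
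(zero if $k\geq3$). Adding $p$ to both time functions of one germ leaves $f$
unchanged and makes the splittings agree. Lemma \ref{identify} now identifies
both germs with the germ of $\cM_f$ at the same point. This proves the first
part.

Let $k\geq3$. The equations $h_0=0$ and $h_{2-k}=0$ express $u$ and $v$ as
functions of $t$. The remaining equations $h_{-1}=\dots=h_{3-k}=0$ are
(\ref{constraints}). This proves the statement about the embedding.

It remains to compute $\Sm$. Put $\rho_{A'}=(\mu,1)$, and for a form $\phi$
depending on $\mu$ write
\[
\langle\phi\rangle=\frac1{2\pi i}\oint_\Gamma\phi(\mu)\,f_Q(Q(\mu),\mu)\,\d\mu .
\]
Let $E_j$ be $\d t^{A_1'\ldots A_k'}$ contracted with $j$ copies of $\pi$ and
$k-j$ copies of $\rho$, so that $E_0=\d Q(\mu)$ and $E_k=\d Q(\la)$. Since
$\zeta_\infty$ vanishes at infinity, Cauchy's formula gives, for $|\la|<1$,
\[
\zeta_0=\frac1{2\pi i}\oint_\Gamma\frac{f(Q(\mu),\mu)}{\mu-\la}\,\d\mu,
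\qquad\text{and hence}\qquad
\Sm=\Big\langle\frac{E_k\wedge E_0}{\mu-\la}\Big\rangle .
\]
Differentiating (\ref{constraints}) shows that $\langle\mu^mE_0\rangle=0$ on
$\cM$ for $0\leq m\leq k-4$. The quotient $(E_k-E_3)/(\mu-\la)$ is a
polynomial in $\mu$ of degree at most $k-4$. So we may replace $E_k$ by $E_3$
in the formula for $\Sm$.

Let $\tau_j^{C'}$ be $\d t^{C'A_2'\ldots A_k'}$ contracted with $j$ copies of
$\pi$ and $k-1-j$ copies of $\rho$. From
$\pi_{A'}\rho_{B'}-\rho_{A'}\pi_{B'}=(\la-\mu)\varepsilon_{A'B'}$ we get
\[
E_{i+1}\wedge E_j-E_i\wedge E_{j+1}=(\mu-\la)\,\tau_i^{C'}\wedge\tau_{jC'} .
\]
Add the case $(i,j)=(2,0)$ to half the case $(1,1)$. The left side becomes
$E_3\wedge E_0$, and so
\[
\Sm=\big\langle\tau_2^{C'}\wedge\tau_{0C'}
+\tfrac12\,\tau_1^{C'}\wedge\tau_{1C'}\big\rangle .
\]
Each term contains two copies of $\pi$ and $2k-4$ copies of $\rho$. The
integral turns the latter into $\psi$, which gives (\ref{forms}). \eop

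\noindent{\bf Remarks}
\begin{itemize}
\item \emph{The non-degeneracy conditions are necessary.} Suppose that the
forms $\d Q\wedge\d\zeta_0$ built from some $f$ define a metric on some
four-manifold mapping into $\cM_f$. Then $Q$ is regular, by the last lines of
the proof of Lemma \ref{build}, and so $\det H\neq0$, by Lemma
\ref{identify}. Thus the two conditions exclude no metric that arises from a
class. Without them the theorem is false. For $k\geq3$ the class $f=0$ gives
$\Sm=0$. On flat space, with $\Sm=\d(w+\la y)\wedge\d(z-\la x)$, the Killing
spinor $Q=(w+\la y)^k$ gives a map $t$ of rank at most two. In \cite{DM03}
regularity enters when the Hamiltonian vector field of $Q$ is taken to span
the fibres over $\OO(k)$.

\item \emph{Local and global classes.} Classes must be allowed to live on
open subsets of $\OO(k)$. For $k=2$ a class on the whole total space has an
entire Gibbons--Hawking potential $\psi$, which would exclude even the
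Taub--NUT metric. Classes on any open $U\subset\OO(k)$, including
$U=\OO(k)$, are covered by the theorem, which applies at each section in $U$.
The integrals (\ref{psi}) and (\ref{constraints}) depend only on the class.
So for $k\geq3$ the germs fit together, and (\ref{forms}) defines a metric on
the whole set of sections in $U$ satisfying (\ref{constraints}) and
$\det H\neq0$.

\item \emph{The spin frame.} Any family of local solutions $\zeta_i$ of
$\Sm=\d Q\wedge\d\zeta$ gives a cocycle $\zeta_i-\zeta_j$ representing $[f]$.
So our class is the one defined in \cite{DM03}, and it does not depend on the
choice of discs. A change of parallel frame acts by $SL(2,\C)$ on both sides
of the correspondence.

\item \emph{Relation to the twistor proofs.} The matrix $H$ is the block of
the Hessian that is inverted in the generalised Legendre transform
\cite{LR88,I16}. The argument with $\eta$ in Lemma \ref{identify} is a direct
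form of the vanishing of $H^0(N\otimes\OO(-2))$ for the normal bundle
$N=\OO(1)\oplus\OO(1)$ of a twistor line; compare \cite[\S2]{B00}. Replacing
$E_k$ by $E_3$ corresponds to the step in \cite{DM03} in which $k-3$ factors
of $\pi$ are absorbed into the splitting.
\end{itemize}

\subsection{Example for $k=3$}

Take $f=Q/\la^2$. Then $\psi_0=\psi_2=0$ and $\psi_1=1$, so $\det H=-1$.
There are no constraints, $\zeta_0=t_2+\la t_3$, and
\[
\Sm=\d(t_0+\la t_1)\wedge\d(t_2+\la t_3)
\]
defines a flat metric. Write $[ij]=\d t_i\wedge\d t_j$. The two terms of
(\ref{forms}) contribute
\[
\tfrac23[02]+\tfrac89\la[12]+\tfrac23\la^2[13]
\qquad\text{and}\qquad
\tfrac13[02]+\la\big([03]+\tfrac19[12]\big)+\tfrac13\la^2[13],
\]
whose sum is $\Sm$. The formula displayed in \cite[Theorem 4.4]{DM03}, once a
misprinted free index is repaired, is the first term alone. That term has
non-zero square and so violates (\ref{asd}). The second term is therefore
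needed.

\section*{Appendix}

Our spinor conventions follow \cite{PR86}. In particular
$\varepsilon_{0'1'}=1$ and $\tau_{A'}=\tau^{B'}\varepsilon_{B'A'}$. The ASD
vacuum equations say that the primed spin connection is flat. For
completeness we verify the classical translation into (\ref{asd}) and
(\ref{ks}).

A null tetrad $e^{AA'}$ determines
\[
g=\varepsilon_{AB}\varepsilon_{A'B'}e^{AA'}e^{BB'},\qquad
\Sm=e^{0A'}\pi_{A'}\wedge e^{1B'}\pi_{B'} .
\]
If the primed frame is parallel then so is $\Sm$, and (\ref{asd}) follows.

Conversely, assume (\ref{asd}). The forms $\Sm_0$ and $\Sm_2$ are simple, and
their factors span complementary planes $P_0,P_2\subset T^*\cM$. Write
$\Sm_0=e^{01'}\wedge e^{11'}$. Since $\Sm_1\wedge\Sm_0=\Sm_1\wedge\Sm_2=0$,
there are unique $e^{00'},e^{10'}\in P_2$ with
$\Sm_1=e^{01'}\wedge e^{10'}+e^{00'}\wedge e^{11'}$. The remaining equation
$\Sm_1\wedge\Sm_1+2\Sm_0\wedge\Sm_2=0$ gives $\Sm_2=e^{00'}\wedge e^{10'}$.
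So $\Sm$ comes from a tetrad. This tetrad is unique up to $SL(2,\C)$ acting
on the unprimed index, and hence $g$ is determined.

That closed forms of this kind are parallel is Hitchin's lemma \cite{H87}.
Choose constant combinations $\omega_1,\omega_2,\omega_3$ of the $\Sm^{A'B'}$
whose endomorphisms $J_1,J_2,J_3$ satisfy the quaternion relations. Then
$\nabla\omega_i=\epsilon_{ijl}\,\alpha_j\otimes\omega_l$, where the one-forms
$\alpha_j$ make up the primed connection. Closure gives
$\alpha_j\wedge\omega_l=\alpha_l\wedge\omega_j$, whose Hodge dual is
$J_l\alpha_j=J_j\alpha_l$. Applying $J_jJ_l$ gives
$J_j\alpha_j=-J_l\alpha_l$ for each of the three pairs $j\neq l$ (no sum). So
all the $\alpha_j$ vanish.

Finally, the kernel of the simple form $\Sm$ is spanned by the two vectors
$\pi^{A'}\nabla_{AA'}$. So (\ref{ks}) says that $\pi^{A'}\nabla_{AA'}Q=0$ for
all $\pi$, which is (\ref{killing}). In that case
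$\d Q=K_A(\pi)\,e^{AA'}\pi_{A'}$ for two binary forms $K_0,K_1$ of degree
$k-1$, and regularity means that they have no common root. On a connected
space-time the regular points thus form an open set that is dense unless it
is empty. For $k=2$ they are the points where the associated Killing vector
is not null.

\end{document}
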